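\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp well-posedness for a point nonlinearity]{Sharp well-posedness and scattering for the Schr\"odinger equation with a point nonlinearity}
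\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the defocusing Schr\"odinger equation on the line with nonlinearity $\delta(x)|\psi|^{p-1}\psi$ is globally well-posed and scatters in $L^2(\R)$ for every $p>1$, including the mass-supercritical powers. The flow is globally Lipschitz, uniformly in time. For the cubic equation, well-posedness and scattering persist in $H^s(\R)$ for $-\frac14<s<\frac12$, while well-posedness fails for $s\leq-\frac14$. We find the corresponding threshold for all $p\leq 3+2\sqrt2$. We also show that the focusing cubic equation scatters in $L^2(\R)$ below the mass of the ground state.
\end{abstract}

\maketitle

\section{Introduction}

We study the Schr\"odinger equation on the line with a defocusing nonlinearity acting at one point:
\begin{equation}\label{NLS}\tag{NLS$_\delta$}
i\psi_t=-\psi_{xx}+\delta(x)|\psi|^{p-1}\psi,\qquad 1<p<\infty .
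\end{equation}
The equation is invariant under
\begin{equation}\label{scaling}
\psi(t,x)\mapsto L^{\frac1{p-1}}\psi(L^2t,Lx),\qquad L>0,
\end{equation}
which preserves the $\dot H^{s_c}$ norm for $s_c=\frac12-\frac1{p-1}$. Thus $L^2(\R)$ is critical when $p=3$ and supercritical when $p>3$.

Adami and Teta \cite{AT} developed the well-posedness theory in $H^s$ for $s>\frac12$. Adami, Fukuizumi, and Holmer \cite{AFH} treated small data in $\dot H^{s_c}$ for $p\geq3$. For $p>3$ they also proved scattering in $H^1$ below the ground state of the focusing equation, and noted that their method covers the defocusing one. See \cite{GS} for recent work on related boundary interactions in the mass-critical and subcritical regimes.

The work closest to ours is that of Harrop-Griffiths, Killip, and Vi\c san \cite{HKV}. They proved that for $p=3$ the equation is globally well-posed and scatters in $L^2(\R)$, with $\int|\psi(t,0)|^4\,dt\lesssim\|\psi(0)\|_{L^2}^4$. We are not aware of earlier well-posedness results for \eqref{NLS} below the critical regularity.

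We will show that scaling is not what limits well-posedness for this equation. The relevant exponent is instead
\[
s_*:=-\frac1{2\max\{1,p-1\}},
\]
which is negative for every $p$ and lies strictly below $s_c$ when $p>2$. We use a weak notion of solution, which asks only that $|\psi(t,0)|^p$ be locally integrable; see Definition~\ref{D:sol}. Our main result is the following.

\begin{thrm}\label{T:main}
Let $1<p<\infty$ and $s_*<s<\frac12$, and set $m=p+1+2s(p-1)$.

\smallskip\noindent{\upshape(i)} For each $\psi_0\in\dot H^s(\R)$ there is a global solution of \eqref{NLS} with $\psi(0)=\psi_0$. Every such solution is continuous in $\dot H^s$, obeys
\begin{equation}\label{main bound}
\sup_{t\in\R}\|\psi(t)\|_{\dot H^s}^2+\int_\R|\psi(t,0)|^m\,dt\lesssim\|\psi_0\|_{\dot H^s}^2,
\end{equation}
and scatters: $e^{-it\p_x^2}\psi(t)$ has limits $\psi_\pm$ in $\dot H^s$ as $t\to\pm\infty$.

\smallskip\noindent{\upshape(ii)} Suppose that $s\geq0$ or that $p\leq3+2\sqrt2$. Then solutions are unique, and $\psi_0\mapsto\psi$ is continuous from $\dot H^s$ to $C(\R;\dot H^s)$ with the supremum norm. Global existence, uniqueness, continuity, and scattering also hold with $H^s$ in place of $\dot H^s$.

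\smallskip\noindent{\upshape(iii)} For every $p>1$, solutions with data in $L^2$ conserve mass, and any two of them satisfy
\begin{equation}\label{Lip}
\sup_{t\in\R}\|\psi(t)-\tilde\psi(t)\|_{L^2}\leq C_p\|\psi(0)-\tilde\psi(0)\|_{L^2}.
\end{equation}
The maps $\psi_0\mapsto\psi_\pm$ are bi-Lipschitz bijections of $L^2(\R)$.
\end{thrm}

The case $p=3$, $s=0$ recovers the well-posedness and scattering of \cite[Theorem~1.1]{HKV}. Here the spacetime bound is linear in the mass rather than quadratic, and the Lipschitz constant does not depend on the mass. For $p>2$, the choice $s=s_c$ gives large-data scattering in the critical space, with $m=2(p-1)$.

The exponent $s_*$ cannot be lowered.

\begin{thrm}\label{T:sharp}
{\upshape(i)} Let $p>1$ and $s<s_*$. For all $\psi_0$ in a dense $G_\delta$ subset of $H^s(\R)$, there is no solution of \eqref{NLS} with initial data $\psi_0$ on any interval $[0,T)$.

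\smallskip\noindent{\upshape(ii)} Let $p>2$. For each $\eps>0$ there are Schwartz initial data and a time $t\in(0,\eps)$ such that
\[
\|\psi(0)\|_{\dot H^{s_*}}<\eps\qtq{and}\|\psi(t)\|_{H^{s_*}}>\eps^{-1}.
\]
Moreover, for $s\leq s_*$ and $T>0$, the solution map on Schwartz data is discontinuous at zero as a map from $H^s$ to $C([0,T];H^s)$.
\end{thrm}

For $2<p\leq3+2\sqrt2$, which includes the cubic and quintic equations, the two theorems give a complete answer in the range $s<\frac12$: the equation is well-posed in $H^s$ if and only if $s>-\frac1{2(p-1)}$. Two cases remain open. When $p>3+2\sqrt2$ and $s_*<s<0$, we prove existence, bounds, and scattering, but not uniqueness. When $p\leq2$, we do not treat the endpoint $s=-\frac12$.

Our last result concerns the focusing cubic equation
\begin{equation}\label{fNLS}
i\psi_t=-\psi_{xx}-\delta(x)|\psi|^2\psi .
\end{equation}
It has the non-scattering solution $\sqrt2\,e^{it-|x|}$, whose mass is $2$. In $H^1$, this is known to be the threshold for global existence \cite{HL}. We prove the analogue of Dodson's theorem \cite{D} for the usual mass-critical equation.

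\begin{thrm}\label{T:foc}
If $M:=\|\psi_0\|_{L^2}^2<2$, then the solution of \eqref{fNLS} with initial data $\psi_0$ is global, scatters in $L^2(\R)$, and satisfies $\|\psi(t,0)\|_{L^4_t(\R)}\lesssim M^{1/2}/(2-M)$.
\end{thrm}

As in \cite{AT}, we work with the Abel--Volterra equation for $\psi(t,0)$. The main observation is that this equation is dissipative, although \eqref{NLS} is not. It has the form of a complex Ginzburg--Landau equation with a half derivative in time. It therefore obeys a Kato inequality \cite{K}, in the nonlocal form familiar from \cite{CC}, and can be treated like an elliptic equation with absorption.

Several other ideas are borrowed. The splitting of the forcing in Lemma~\ref{L:split} is modeled on the class $L^1+W^{-2,p}$ from the elliptic theory \cite{BP,GM}, and the proofs in Section~\ref{S:2} use Hedberg's maximal function argument \cite{H}. The sector inequality \eqref{sector} goes back to \cite{LP} and was applied to the Ginzburg--Landau equation in \cite{OY}. The sign of the real part in \eqref{symbol} is the key estimate of \cite{HKV}; we use the sign of the imaginary part as well. The Cantor set in Section~\ref{S:4} is of the kind used to compare capacities in \cite{AH}.

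Theorems~\ref{T:main}, \ref{T:sharp}, and \ref{T:foc} are proved in Sections~\ref{S:3}, \ref{S:4}, and \ref{S:5}, respectively.

\section{Preliminaries and the trace equation}\label{S:2}

We use the unitary Fourier transform, with kernel $(2\pi)^{-1/2}e^{-i\omega t}$. We write $P_N$ for Littlewood--Paley projections, $\cM$ for the Hardy--Littlewood maximal operator, and
\[
\beta(z)=|z|^{p-1}z,\qquad \sgn z=z/|z|,\qquad \sgn0=0.
\]
A function of time is \emph{causal} if it vanishes for $t<0$. Functions on $(0,T)$ are extended by zero. Implicit constants may depend on the exponents, but not on time intervals unless this is evident.

Given $s$, we set
\begin{equation}\label{exponents}
\sigma=\tfrac14+\tfrac s2,\qquad m=p+1+2s(p-1)=2+4\sigma(p-1).
\end{equation}
The condition $s_*<s<\frac12$ says precisely that $0<\sigma<\frac12$ and $m>p$.

Define
\[
(\cT\psi_0)(t)=(e^{it\p_x^2}\psi_0)(0)\qtq{and}\cR F=\int_\R e^{-it\p_x^2}[F(t)\delta]\,dt .
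\]
The Fourier transform of $\cT\psi_0$ is supported in $(-\infty,0]$, and
\[
\widehat{\cT\psi_0}(-\xi^2)=\frac{\hat\psi_0(\xi)+\hat\psi_0(-\xi)}{2|\xi|},\qquad \widehat{\cR F}(\xi)=\hat F(-\xi^2).
\]
Hence, for $|s|<\frac12$,
\begin{equation}\label{TR}
\|\cT\psi_0\|_{\dot H^\sigma}\leq\|\psi_0\|_{\dot H^s},\qquad
\|\cR F\|_{\dot H^s}^2=\int_0^\infty|\hat F(-E)|^2E^{2\sigma-1}\,dE\leq\|F\|_{\dot H^{\sigma-1/2}}^2 .
\end{equation}
We also recall (see \cite[\S2]{AFH}) that for $|r|<\frac12$,
\begin{equation}\label{cutoff}
\|\one_Jh\|_{\dot H^r}\lesssim\|h\|_{\dot H^r}\quad\text{uniformly over intervals $J\subseteq\R$.}
\end{equation}
By the density of $C_c^\infty$, the map $t\mapsto\one_{(-\infty,t]}h$ is then continuous from $[-\infty,\infty]$ to $\dot H^r$.

\begin{defn}\label{D:sol}
Let $\psi_0$ belong to some $H^s$, or to some $\dot H^s$ with $|s|<\frac12$. Let $J\ni0$ be an interval. We call $\psi$ a \emph{solution} of \eqref{NLS} on $J$ if there is $q\in L^p_\loc(J)$ such that
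\begin{equation}\label{Duhamel}
\psi(t)=e^{it\p_x^2}\psi_0-i\int_0^te^{i(t-\tau)\p_x^2}\bigl[\beta(q(\tau))\delta\bigr]\,d\tau\quad\text{for all $t\in J$,}
\end{equation}
and $\psi(\cdot,0)=q$.
\end{defn}

The trace is meaningful because the right side of \eqref{Duhamel} is a continuous function of $x$ with values in distributions in $t$. This notion includes the strong solutions of \cite{HKV}. It is preserved by time translation and by $\psi(t)\mapsto\overline{\psi(-t)}$, so we work forward in time.

Since $(e^{it\p_x^2}\delta)(0)=e^{-i\pi/4}(4\pi t)^{-1/2}$ for $t>0$, solutions correspond exactly to functions $q\in L^p_\loc$ that satisfy the \emph{trace equation}
\begin{equation}\label{V}
q+\lambda I\beta(q)=f,\qquad \lambda:=\tfrac12e^{i\pi/4},\qquad Ih(t):=\int_0^t\frac{h(\tau)\,d\tau}{\sqrt{\pi(t-\tau)}},
\end{equation}
with forcing $f=\cT\psi_0$ for $t>0$. We extend $f$ causally when it is a function.

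The operator $I$ preserves positivity, is compact on $L^1(0,T)$, and satisfies $I^2h(t)=\int_0^th$. On causal $C^1$ functions its inverse is
\begin{equation}\label{A}
Av(t)=Iv'(t)=\frac1{2\sqrt\pi}\int_0^\infty\frac{v(t)-v(t-\tau)}{\tau^{3/2}}\,d\tau .
\end{equation}
The symbol of $I$ is $(i\omega)^{-1/2}$. Thus for bounded causal $G$ of compact support,
\begin{equation}\label{symbol}
\lambda\int\overline G\,IG\,dt=\frac12\int_0^\infty\frac{|\hat G(\omega)|^2}{\sqrt\omega}\,d\omega+\frac i2\int_{-\infty}^0\frac{|\hat G(\omega)|^2}{\sqrt{|\omega|}}\,d\omega .
\end{equation}
If $h\in L^r$ is causal and $1\leq r<\infty$, then Fubini's theorem shows that $P_NIh$ is obtained from $P_Nh$ by applying this symbol. Consequently, for such $h$ and $0<\sigma<\frac12$,
\begin{equation}\label{isom}
\|h\|_{\dot H^{\sigma-1/2}}=\|Ih\|_{\dot H^\sigma}\quad\text{whenever $Ih\in\dot H^\sigma$.}
\end{equation}

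Fix $0\leq\varphi\in C_c^\infty((0,1))$ with $\int\varphi=1$, and let $\varphi_N(t)=N\varphi(Nt)$. The next two lemmas pass from Sobolev norms to Lebesgue norms and back. In both, $0<\sigma<\frac12$ and $m=2+4\sigma(p-1)>p$.

\begin{lem}\label{L:split}
Every causal $f\in\dot H^\sigma$ can be written as $f=a+Ib$, where $a$ and $b$ are causal and
\[
\|a\|_{\dot H^\sigma}^2+\|a\|_{L^m}^m+\|b\|_{L^{m/p}}^{m/p}\lesssim\|f\|_{\dot H^\sigma}^2 .
\]
\end{lem}

\begin{proof}
For $N\in2^{\mathbb Z}$, let $f_N=(\varphi_N-\varphi_{N/2})*f$ and $k_N=\varphi_N+\varphi_{N/2}$. These functions are causal, and the series $\sum k_N*f_N$ telescopes to $f$ in $\dot H^\sigma$. By Plancherel, $S:=\sup_NN^\sigma|f_N|$ satisfies
\[
\|S\|_{L^2}^2\leq\sum_NN^{2\sigma}\|f_N\|_{L^2}^2\lesssim\|f\|_{\dot H^\sigma}^2 .
\]
Let $N_0(t)=S(t)^{4(p-1)/m}$, and split $f_N=g_N+h_N$ with $g_N=f_N\one_{\{N>N_0\}}$. Summing geometric series gives
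\[
\sum_N|g_N|\lesssim N_0^{-\sigma}S=S^{2/m},\qquad \sum_NN^{1/2}|h_N|\lesssim N_0^{\frac12-\sigma}S=S^{2p/m}.
\]
Define
\[
a=\sum_Nk_N*g_N\qtq{and}b=\sum_N(Ak_N)*h_N .
\]
By \eqref{A}, $|k_N(t)|+N^{-1/2}|Ak_N(t)|\lesssim N\langle Nt\rangle^{-3/2}$. So for any $\phi\geq0$,
\[
\sum_N\int\phi\,|k_N*g_N|\lesssim\int S^{2/m}\cM\phi,\qquad
\sum_N\int\phi\,|(Ak_N)*h_N|\lesssim\int S^{2p/m}\cM\phi .
\]
By duality and the maximal inequality, the two series converge in $L^m$ and $L^{m/p}$, with the claimed bounds. As $I$ is continuous on $L^1(0,T)$, we have $f=a+Ib$.

Finally, $\sum_N(|\omega|/N)^{2\sigma}|\hat k_N(\omega)|^2\lesssim1$ because $\sigma>0$. By Cauchy--Schwarz, $\|a\|_{\dot H^\sigma}^2\lesssim\sum N^{2\sigma}\|g_N\|_{L^2}^2\lesssim\|f\|_{\dot H^\sigma}^2$.
\end{proof}

\begin{lem}\label{L:GN}
If $h\in L^{m/p}$ is causal and $u=Ih\in L^m$, then
\[
\|u\|_{\dot H^\sigma}^2\lesssim\|u\|_{L^m}^m+\|h\|_{L^{m/p}}^{m/p}.
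\]
\end{lem}

\begin{proof}
We have $|P_Nu|\lesssim\min\{\cM u,N^{-1/2}\cM h\}$. Hence
\[
\sum_NN^{2\sigma}|P_Nu|^2\lesssim(\cM u)^{2-4\sigma}(\cM h)^{4\sigma}\lesssim(\cM u)^m+(\cM h)^{m/p},
\]
by Young's inequality and $2-4\sigma+4\sigma p=m$. Now integrate, using $m/p>1$.
\end{proof}

\section{Global solutions and scattering}\label{S:3}

We begin with Kato's inequality for the half derivative.

\begin{lem}\label{L:Kato}
Let $h\in L^1(0,T)$ and $u=Ih$. Let $\rho:[0,\infty)\to[0,\infty)$ be bounded, continuous, and nondecreasing, and set $g=\rho(|u|)\Re(\overline{\sgn u}\,h)$. Then
\[
\int_0^{|u|}\rho(r)\,dr\leq Ig\quad\text{a.e.\ on $(0,T)$,}\qtq{and}\int_0^Tg\,dt\geq0 .
\]
\end{lem}

\begin{proof}
By dominated convergence we may assume $\rho(0)=0$. Then $\Phi(z)=\int_0^{|z|}\rho$ is convex and $C^1$ on $\C=\R^2$, with bounded gradient, and $g=\nabla\Phi(u)\cdot h$.

Suppose first that $h\in C_c^\infty((0,T))$. Then $u$ is smooth and $h=Au$. Convexity gives
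\[
\Phi(u(t))-\Phi(u(t-\tau))\leq\nabla\Phi(u(t))\cdot[u(t)-u(t-\tau)],
\]
so $A\Phi(u)\leq g$ by \eqref{A}. Applying $I$ yields $\Phi(u)\leq Ig$. The general case follows by approximating $h$ in $L^1$. Lastly, $\int_0^Tg=I(Ig)(T)\geq0$.
\end{proof}

Because $\Re\lambda>0$, the nonlinearity in \eqref{V} acts as absorption. This gives our basic estimate.

\begin{prop}\label{P:apriori}
Let $m>p$ be arbitrary. Suppose that $q\in L^p(0,T)$ solves \eqref{V} with $f=a+Ib$, where $a\in L^m(0,T)$ and $b\in L^{m/p}(0,T)$. Then $u=q-a$ satisfies
\begin{gather}
|u|\lesssim I\bigl(|a|^p+|b|\bigr)\quad\text{a.e.\ on $(0,T)$},\label{pointwise}\\
\int_0^T|u|^m\,dt\lesssim\int_0^T|u|^{m-p}\bigl(|a|^p+|b|\bigr)\,dt\lesssim\int_0^T|a|^m+|b|^{m/p}\,dt.\label{Lm}
\end{gather}
\end{prop}

\begin{proof}
We have $u=Ih$ with $h=b-\lambda\beta(u+a)$. Since $|\beta(u+a)-\beta(u)|\leq\frac14|u|^p+C|a|^p$ and $\Re\lambda=2^{-3/2}$,
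\[
\Re(\overline{\sgn u}\,h)\leq CH-\tfrac15|u|^p,\qtq{where}H:=|a|^p+|b|.
\]
Lemma~\ref{L:Kato} with $\rho\equiv1$ gives \eqref{pointwise}.

Now take $\rho(r)=\min\{r,k\}^{m-p}$. As $\rho(r)^{m/(m-p)}\leq\rho(r)r^p$, the lemma and H\"older's inequality yield
\[
\int_0^T\rho(|u|)|u|^p\lesssim\int_0^T\rho(|u|)H\leq\Bigl(\int_0^T\rho(|u|)|u|^p\Bigr)^{1-\frac pm}\|H\|_{L^{m/p}}.
\]
The left side is finite because $u\in L^p$. So both of the first two integrals are $O(\|H\|_{L^{m/p}}^{m/p})$. Sending $k\to\infty$ proves \eqref{Lm}.
\end{proof}

In particular, if $f$ is bounded on $(0,T)$, then so is $q$. Indeed, \eqref{Lm} with $a=f$, $b=0$, and $m=3p$ bounds $\beta(q)$ in $L^3(0,T)$, and $I$ maps this space into $L^\infty(0,T)$.

\begin{lem}\label{L:compact}
Let $q_n$ solve \eqref{V} on $[0,\infty)$ with forcing $f_n$, where $f_n\to f$ in $L^1_\loc$. Suppose that for some $m>p$, the $q_n$ are bounded in $L^m(0,T)$ for every $T$. Then along a subsequence, $q_n\to q$ and $\beta(q_n)\to\beta(q)$ in $L^1_\loc$, and $q$ solves \eqref{V} with forcing $f$.
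\end{lem}

\begin{proof}
As $I$ is compact on $L^1(0,T)$, a subsequence of $q_n=f_n-\lambda I\beta(q_n)$ converges in $L^1_\loc$ and almost everywhere. Since $m/p>1$, the functions $\beta(q_n)$ are locally uniformly integrable, so they converge too.
\end{proof}

To compare two solutions we need a sector inequality. Define $\gamma\in(0,\frac\pi2)$ by $\tan\gamma=\frac{p-1}{2\sqrt p}$. Then for all $z,w\in\C$ with $w\neq0$,
\begin{equation}\label{sector}
\overline w\,[\beta(z+w)-\beta(z)]\in\{\zeta\neq0:|\arg\zeta|<\gamma\}.
\end{equation}
To see this, let $z_\theta=z+\theta w$ and write $w\,\overline{\sgn z_\theta}=x+iy$. The expression in \eqref{sector} equals
\[
\int_0^1|z_\theta|^{p-1}\bigl[px^2+y^2-i(p-1)xy\bigr]\,d\theta .
\]
We have $2\sqrt p\,|xy|\leq px^2+y^2$. Equality holds for at most two values of $\theta$, because $\overline{z_\theta}w$ has constant imaginary part and strictly increasing real part. This proves \eqref{sector}. Note that $\gamma\leq\frac\pi4$ if and only if $p\leq3+2\sqrt2$.

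\begin{prop}\label{P:diff}
Let $q,\tilde q\in L^p(0,T)$ solve \eqref{V} with forcings $f,\tilde f$, and set $G=\one_{[0,T]}[\beta(q)-\beta(\tilde q)]$.

\smallskip\noindent{\upshape(i)} If $p\leq3+2\sqrt2$ and $f=\tilde f$, then $q=\tilde q$.

\smallskip\noindent{\upshape(ii)} If $q,\tilde q\in L^{p+1}(0,T)$ and $f-\tilde f\in\dot H^{1/4}$ is causal, then $\|G\|_{\dot H^{-1/4}}\lesssim\|f-\tilde f\|_{\dot H^{1/4}}$.
\end{prop}

\begin{proof}
Let $w=q-\tilde q$ and $g=f-\tilde f$, so that $w+\lambda IG=g$ on $(0,T)$.

In case (i), Lemma~\ref{L:Kato} with $\rho\equiv1$ gives $\int_0^T\Re(\lambda\,\overline{\sgn w}\,G)\leq0$. By \eqref{sector} and $\gamma\leq\frac\pi4$, the integrand is positive wherever $w\neq0$. Hence $w=0$.

For (ii), let $G_N=\one_{[0,T]}(\varphi_N*G)$. By causality,
\[
\varphi_N*w+\lambda IG_N=\varphi_N*g\quad\text{on $(0,T)$.}
\]
Let $\vartheta=\frac\pi2-\gamma\in(0,\frac\pi2)$. We multiply by $e^{-i\vartheta}\overline{G_N}$, integrate, and take real parts. As $G\in L^{(p+1)/p}$ and $w\in L^{p+1}$, the first term converges to $\Re\,e^{-i\vartheta}\int\overline Gw$, which is nonnegative by \eqref{sector}. The second is given by \eqref{symbol}. Therefore
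\[
\tfrac12\min\{\cos\vartheta,\sin\vartheta\}\,\|G_N\|_{\dot H^{-1/4}}^2\leq\|G_N\|_{\dot H^{-1/4}}\|g\|_{\dot H^{1/4}}+o(1)\quad\text{as $N\to\infty$.}
\]
Since $\hat G_N\to\hat G$ pointwise, Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\upshape(i)}]
By \eqref{TR} and \eqref{cutoff}, $f=\one_{[0,\infty)}\cT\psi_0$ satisfies $\|f\|_{\dot H^\sigma}\lesssim\|\psi_0\|_{\dot H^s}$. Write $f=a+Ib$ as in Lemma~\ref{L:split}.

Choose $a_n,b_n\in C_c^\infty((0,\infty))$ converging to $a,b$ in $L^m$ and $L^{m/p}$. By contraction mapping, \eqref{V} with forcing $a_n+Ib_n$ has a continuous local solution $q_n$, which extends for as long as it stays bounded. By the remark after Proposition~\ref{P:apriori}, it is global. By \eqref{Lm}, the $q_n$ are bounded in $L^m(0,\infty)$. Lemma~\ref{L:compact} then produces a global solution with forcing $f$.

Now let $q$ be any global solution with forcing $f$, and let $F=\beta(q)$. By \eqref{Lm},
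\[
\|q\|_{L^m}^m=\|F\|_{L^{m/p}}^{m/p}\lesssim\|\psi_0\|_{\dot H^s}^2 .
\]
Applying Lemma~\ref{L:GN} to $u=q-a=I(b-\lambda F)$ gives $\|u\|_{\dot H^\sigma}\lesssim\|\psi_0\|_{\dot H^s}$. As $\lambda IF=f-a-u$, we deduce from \eqref{isom} that $\|F\|_{\dot H^{\sigma-1/2}}\lesssim\|\psi_0\|_{\dot H^s}$. Finally,
\begin{equation}\label{profile}
e^{-it\p_x^2}\psi(t)=\psi_0-i\cR(\one_{[0,t]}F).
\end{equation}
By \eqref{TR} and \eqref{cutoff}, this is a continuous map from $[0,\infty]$ to $\dot H^s$, bounded by $C\|\psi_0\|_{\dot H^s}$. This proves continuity, \eqref{main bound}, and scattering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\upshape(ii)}]
\emph{Uniqueness.} For $p\leq3+2\sqrt2$, this is Proposition~\ref{P:diff}(i). If $s\geq0$, then $m\geq p+1$. By \eqref{Lm}, every solution then has $q\in L^{p+1}_\loc$, and Proposition~\ref{P:diff}(ii) applies.

\emph{Continuity in $\dot H^s$.} Let $\psi_{0,n}\to\psi_0$ in $\dot H^s$, and define $f_n,q_n,F_n$ accordingly. By Lemma~\ref{L:compact} and uniqueness, $q_n\to q$ in $L^1_\loc$. Write $f_n-f=a_n+Ib_n$ using Lemma~\ref{L:split}, so that $a_n\to0$ in $L^m\cap\dot H^\sigma$ and $b_n\to0$ in $L^{m/p}$. Then
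\[
f_n=(q+a_n)+I(\lambda F+b_n).
\]
Applying \eqref{Lm} to this decomposition, we find that $u_n=q_n-q-a_n$ obeys
\[
\|u_n\|_{L^m}^m\lesssim\int_0^\infty|u_n|^{m-p}\bigl(|q|^p+|a_n|^p+|b_n|\bigr)\,dt .
\]
The functions $|u_n|^{m-p}$ are bounded in $L^{m/(m-p)}$ and tend to zero locally in measure. So they tend to zero weakly in that space. As $|q|^p\in L^{m/p}$, the right side tends to zero.

Thus $q_n\to q$ in $L^m$ and $F_n\to F$ in $L^{m/p}$. Since $u_n=I(b_n-\lambda[F_n-F])$, Lemma~\ref{L:GN} gives $u_n\to0$ in $\dot H^\sigma$. Hence $\lambda I(F_n-F)=f_n-f-a_n-u_n\to0$ in $\dot H^\sigma$. By \eqref{isom} and \eqref{profile}, $\psi_n\to\psi$ in $C([0,\infty);\dot H^s)$.

\emph{The Lipschitz bound.} For data in $L^2$, the estimate \eqref{Lip} follows from Proposition~\ref{P:diff}(ii), \eqref{TR}, and \eqref{profile}. It extends to any two data in $\dot H^s$ whose difference lies in $L^2$. To see this, truncate both data to frequencies $\frac1n<|\xi|<n$ and use the continuity just proved.

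\emph{Inhomogeneous spaces.} For $s\geq0$ we have $H^s=L^2\cap\dot H^s$, and there is nothing more to prove. Let $s<0$ and $\psi_0\in H^s$. Let $\psi^n$ be the solution with data $P_{>1/n}\psi_0\in\dot H^s$. By \eqref{Lip}, the $\psi^n$ converge in $C([0,\infty);H^s)$, uniformly for $\psi_0$ in compact subsets of $H^s$. The limit therefore scatters in $H^s$ and depends continuously on $\psi_0$.

It remains to check that the limit is a solution. The forcing of $\psi^n$ is the sum of a fixed element of $\dot H^\sigma$ and the term $\one_{[0,\infty)}\cT P_{1/n<\cdot\leq1}\psi_0$, which converges in $L^\infty$. Absorbing the latter into $a$, we see from \eqref{Lm} that the traces are bounded in each $L^m(0,T)$. Lemma~\ref{L:compact} then lets us pass to the limit in \eqref{Duhamel} and \eqref{V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\upshape(iii)}]
We have already proved \eqref{Lip}, so it suffices to verify mass conservation for Schwartz data. In that case $F=\one_{[0,T]}\beta(q)$ is bounded, and \eqref{profile} gives
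\[
\|\psi(T)\|_{L^2}^2-\|\psi_0\|_{L^2}^2=\|\cR F\|_{L^2}^2-2\Im\int\overline Ff\,dt .
\]
Substitute $f=q+\lambda IF$. As $\overline Fq$ is real, the right side vanishes by \eqref{TR} and \eqref{symbol}.

Applying \eqref{Lip} in both time directions shows that $\psi_0\mapsto\psi_+$ is bi-Lipschitz, so its range is closed. Given $\phi\in L^2$, consider the solution that equals $e^{iT\p_x^2}\phi$ at time $T$. Comparing it with the zero solution on $[T,\infty)$ by Proposition~\ref{P:diff}(ii), we get
\[
\|\psi_+-\phi\|_{L^2}\lesssim\|\one_{[T,\infty)}\cT\phi\|_{\dot H^{1/4}}\to0\qtq{as}T\to\infty .
\]
Thus the range is also dense, and the map is onto.
\end{proof}

\section{Failure of well-posedness}\label{S:4}

\begin{proof}[Proof of Theorem~\ref{T:sharp}\,{\upshape(i)}]
Fix $T>0$, and let $p'$ be the dual exponent of $p$. If $q\in L^p(0,T)$ solves \eqref{V}, then for all $\phi\in C_c^\infty((0,T))$,
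\begin{equation}\label{necessary}
\biggl|\int\hat\psi_0(\xi)\hat\phi(\xi^2)\,d\xi\biggr|=\biggl|\int\phi\,\cT\psi_0\,dt\biggr|\lesssim\|q\|_{L^p}\|\phi\|_{L^{p'}}+\|q\|_{L^p}^p\int\frac{|\hat\phi(\omega)|}{\sqrt{|\omega|}}\,d\omega .
\end{equation}
Here we bounded the transpose of $I$, applied to $\phi$, in $L^\infty$.

Choose a nonzero $\chi\in C_c^\infty((0,T))$. For integers $N\geq1$, let $\phi_N(t)=B\chi(t/\ell)e^{iNt}$, where
\[
(B,\ell)=(N^{1/2},N^{-p'/2})\ \text{ if $p>2$},\qquad (B,\ell)=(1,1)\ \text{ if $p\leq2$}.
\]
In both cases $N\ell\to\infty$, the norm $\|\phi_N\|_{L^{p'}}$ is constant, and $\int|\omega|^{-1/2}|\hat\phi_N|\lesssim BN^{-1/2}\leq1$. So the right side of \eqref{necessary} is bounded in $N$.

The left side is the modulus of a linear functional of $\psi_0\in H^s$. For large $N$, the squared norm of this functional is
\[
\int\langle\xi\rangle^{-2s}|\hat\phi_N(\xi^2)|^2\,d\xi\gtrsim N^{-s-\frac12}B^2\ell=N^{s_*-s},
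\]
which tends to infinity. By the Banach--Steinhaus theorem, the left side of \eqref{necessary} is unbounded in $N$ for all $\psi_0$ in a dense $G_\delta$ set. Intersecting these sets over $T=1,\frac12,\frac13,\dots$ proves the claim.
\end{proof}

At the endpoint, we arrange for small wave packets to strike the origin at the times of a Cantor set. The nonlinearity turns them into a source that resembles the Cantor measure. The set is chosen so that this source is barely absorbed, yet radiates a large $\dot H^{s_*}$ norm.

\begin{proof}[Proof of Theorem~\ref{T:sharp}\,{\upshape(ii)}]
Let $\alpha=\frac1{2(p-1)}=-s_*$ and $d=\frac12-\alpha\in(0,\frac12)$. Then $d=2\sigma$ at $s=s_*$, and
\[
p\alpha=1-d,\qquad (p-1)d=\tfrac p2-1 .
\]
The construction depends on a small $\eta>0$ and a large integer $K$. Implicit constants are independent of both.

\emph{Step 1: The Cantor set.} Let
\[
\ell_k=\bigl[2^{-k}(1+k/k_0)\bigr]^{1/d}\qtq{and}c_k=2^{-k}\ell_k^{-d}=\frac{k_0}{k+k_0}.
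\]
Since $2^{-1/d}<\frac14$, we may fix $k_0$ so large that $2^{-1/d}\leq\ell_{k+1}/\ell_k\leq r$ for some $r<\frac14$ and all $k\geq0$. Let $\nu$ be the uniform probability measure on
\[
\cC=\Bigl\{1+\sum_{k=1}^Ke_k\ell_k:\ e_k\in\{0,1\}\Bigr\}\subset[1,\tfrac43].
\]
Two points whose digits first differ in position $k$ are at distance between $\frac23\ell_k$ and $\frac43\ell_k$. So for $0\leq k\leq K$, intervals of length $\ell_k$ have $\nu$-measure $O(2^{-k})$, and the $\ell_k$-neighborhood of $\cC$ has length $O(2^k\ell_k)$. Set $N=2^{K/d}$. Then $N\ell_K\geq1$, and $N\ell_K\to\infty$ as $K\to\infty$.

We claim that
\begin{equation}\label{U}
U(t):=\int\frac{d\nu(\tau)}{(|t-\tau|+N^{-1})^{1/2}}\qtq{satisfies}\|U\|_{L^p(0,3)}\lesssim1 .
\end{equation}
Let $\Delta(t)=\dist(t,\cC)$. Where $\Delta>1$, we have $U\leq1$. Where $\ell_{k+1}<\Delta\leq\ell_k$ with $0\leq k<K$, we have
\[
U\lesssim\sum_{j\leq k}2^{-j}\ell_j^{-1/2}\lesssim2^{-k}\ell_k^{-1/2},
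\]
because $r<\frac14$. This region contributes $O(2^{k(1-p)}\ell_k^{1-p/2})=O(c_k^{p-1})$ to $\int U^p$. Where $\Delta\leq\ell_K$, we similarly have $U\lesssim2^{-K}(\Delta+N^{-1})^{-1/2}$, which contributes $O(2^{K(1-p)}N^{p/2-1})=O(1)$. As $p>2$, the sum $\sum c_k^{p-1}$ converges, and \eqref{U} follows.

\emph{Step 2: The data.} Fix $\chi$ with $\hat\chi\in C_c^\infty((-\infty,0))$ and $\int\beta(\chi)\neq0$. Such a function exists. Indeed,
\[
(1+it)^{-1}=\int_0^\infty e^{-E}e^{-iEt}\,dE
\]
has positive real part, and by Hausdorff--Young it is an $L^p$ limit of functions with Fourier transform in $C_c^\infty((-\infty,0))$. Define
\[
f(t)=\eta N^\alpha\sum_{\tau\in\cC}\chi(N(t-\tau))\qtq{and}\hat\psi_0(\xi)=|\xi|\hat f(-\xi^2).
\]
Then $\psi_0$ is Schwartz, has frequencies $|\xi|\sim N^{1/2}$, and $\cT\psi_0=f$.

The points of $\cC$ are separated by at least $\frac23N^{-1}$, so $\sum_\tau\langle N(t-\tau)\rangle^{-2}\lesssim1$. Using also $N^{-d}=2^{-K}$, we obtain
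\begin{equation}\label{f bounds}
|f(t)|^p\lesssim\eta^p\int N\langle N(t-\tau)\rangle^{-2}\,d\nu(\tau)\qtq{and}\|f\|_{L^2}^2\lesssim\eta^2N^{-d}.
\end{equation}
Hence $\|f\|_{L^p}\lesssim\eta$ and $\|\psi_0\|_{\dot H^{s_*}}=\|f\|_{\dot H^{d/2}}\lesssim\eta$.

\emph{Step 3: The nonlinearity.} Let $q$ be the trace of the solution, and let $F=\one_{[0,3]}\beta(q)$. By \eqref{pointwise} with $a=f$ and $b=0$, together with \eqref{f bounds}, we have $|q-f|\lesssim\eta^pU$. So \eqref{U} gives $\|q-f\|_{L^p(0,3)}\lesssim\eta^p$.

Let $R=\eta^{1-p}$, and define $f^R$ as we did $f$, with $\chi^R=\chi\one_{[-R,R]}$ in place of $\chi$. Since $|\chi-\chi^R|\lesssim R^{-1}\langle t\rangle^{-2}$, the proof of \eqref{f bounds} gives $\|f-f^R\|_{L^p}\lesssim\eta^p$. For $K$ large depending on $\eta$, the summands of $f^R$ have disjoint supports in $(0,3)$. Therefore
\[
\bigl\|F-\eta^p\,\nu*[N\beta(\chi^R)(N\,\cdot)]\bigr\|_{L^1}=\|F-\beta(f^R)\|_{L^1}\lesssim\eta^{2p-1}.
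\]
In particular, $\|F\|_{L^1}\lesssim1$. Let $\kappa=\int\beta(\chi^R)$, so that $|\kappa|\sim1$ for small $\eta$. Then for every bounded Lipschitz function $\Phi$,
\begin{equation}\label{test}
\biggl|\int F\Phi\,dt-\kappa\eta^p\int\Phi\,d\nu\biggr|\lesssim\eta^{2p-1}\|\Phi\|_{L^\infty}+\eta^pRN^{-1}\|\Phi'\|_{L^\infty}.
\end{equation}

\emph{Step 4: Growth of the norm.} Let $\cE=\sum_{k=1}^Kc_k$, which tends to infinity with $K$, and let
\[
\Phi(t)=\int[\ell_K-i(t-\tau)]^{-d}\,d\nu(\tau).
\]
The bounds on $\nu$ from Step~1 give $\|\Phi\|_{L^\infty}+\ell_K\|\Phi'\|_{L^\infty}\lesssim\cE$. The real part of the kernel is comparable to its modulus, and the pairs of points that first differ in position $k$ have $\nu\times\nu$-measure $2^{-k}$. Thus $\int\Phi\,d\nu$, which is real by symmetry, is comparable to $\cE$. Fixing $\eta$ small and taking $K$ large, we conclude from \eqref{test} that $|\int F\Phi|\gtrsim\eta^p\cE$.

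On the other hand,
\[
\frac{\Gamma(d)}{2\pi}\int F\Phi\,dt=\int_0^\infty\hat F(-E)\,\overline{\hat\nu(-E)}\,e^{-\ell_KE}E^{d-1}\,dE,
\]
and the same identity holds with $\nu$ in place of $F$. By Cauchy--Schwarz and \eqref{TR},
\[
\eta^{2p}\cE^2\lesssim\|\cR F\|_{\dot H^{s_*}}^2\int\Phi\,d\nu\lesssim\|\cR F\|_{\dot H^{s_*}}^2\,\cE .
\]
Frequencies $|\xi|\leq1$ contribute only $O(\|F\|_{L^1})$ to $\|\cR F\|_{\dot H^{s_*}}$. So by \eqref{profile}, $\|\psi(3)\|_{H^{s_*}}\to\infty$ as $K\to\infty$, while $\|\psi_0\|_{\dot H^{s_*}}\lesssim1$.

The rescaling \eqref{scaling} multiplies the $\dot H^{s_*}$ norm by $L^{-d}$ and time by $L^{-2}$. Choosing first $L$ and then $K$ large proves the first assertion, and with it the discontinuity at $s=s_*$.

Finally, let $s<s_*$. Then $\psi_0\to0$ in $H^s$ as $K\to\infty$. However, \eqref{test} with $\Phi(t)=e^{it\xi^2}$ gives $|\widehat{\cR F}(\xi)|\gtrsim\eta^p$ for $|\xi|\leq1$, provided $\eta$ is small and $K$ is large. Hence $\psi(3)\not\to0$ in $H^s$. A fixed rescaling moves the time $3$ into $(0,T)$.
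\end{proof}

\section{The focusing cubic equation}\label{S:5}

We use the local theory from \cite[Theorem~2.3]{HKV}, with the measure $-\delta$. It provides a unique maximal forward solution of \eqref{fNLS}, which is continuous in $L^2$, lies in $L^4_{t,\loc}C_x$, and conserves mass. If its trace $q=\psi(\cdot,0)$ belongs to $L^4(0,T_{\max})$, then $T_{\max}=\infty$ and the solution scatters. We also use the Strichartz estimate $\|e^{it\p_x^2}\phi\|_{L^4_tC_x}\lesssim\|\phi\|_{L^2}$; see \cite[Lemma~2.1]{HKV}.

The idea is to split the solution into a radiative part, controlled by the mass, and an evanescent part, to which the sharp Gagliardo--Nirenberg inequality applies.

\begin{proof}[Proof of Theorem~\ref{T:foc}]
Fix $T<T_{\max}$. Let $S=\|q\|_{L^4(0,T)}$ and $F=\one_{[0,T]}|q|^2q$, which lies in $L^{4/3}\subset\dot H^{-1/4}$. Since $e^{-iT\p_x^2}\psi(T)=\psi_0+i\cR F$, conservation of mass gives $\|\cR F\|_{L^2}\leq2M^{1/2}$.

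For each $x$, the Fourier transform in time of $i\int_{-\infty}^te^{i(t-\tau)\p_x^2}[F(\tau)\delta]\,d\tau$ is
\[
\frac{e^{-\sqrt\omega|x|}}{2\sqrt\omega}\hat F(\omega)\ \text{ for $\omega>0$},\qquad\frac{ie^{ik|x|}}{2k}\hat F(-k^2)\ \text{ for $\omega=-k^2$, $k>0$}.
\]
Let $v(t,x)$ denote the part with $\omega>0$. The other part equals $(e^{it\p_x^2}\phi)(|x|)$, where $\hat\phi=i\one_{(0,\infty)}\widehat{\cR F}$. Consequently, for a.e.\ $t\in[0,T]$,
\[
\|\psi(t)-v(t)\|_{L^\infty}\leq W(t):=\|e^{it\p_x^2}\psi_0\|_{L^\infty}+\|e^{it\p_x^2}\phi\|_{L^\infty},
\]
and $\|W\|_{L^4}\lesssim M^{1/2}$ by the Strichartz estimate. By Plancherel and H\"older,
\begin{equation}\label{vx}
\iint_{\R^2}|v_x|^2\,dx\,dt=\int_0^\infty\frac{|\hat F(\omega)|^2}{4\sqrt\omega}\,d\omega=\frac12\int\overline F\,v(t,0)\,dt\leq\tfrac12S^3\bigl(S+\|W\|_{L^4}\bigr).
\end{equation}

For a.e.\ $t\in[0,T]$, the function $y(x)=(|v(t,x)|-W(t))_+$ satisfies $y\leq|\psi(t)|$ and $|y'|\leq|v_x(t)|$. The inequality $y(0)^2\leq\|y\|_{L^2}\|y'\|_{L^2}$ and conservation of mass therefore give
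\[
|q(t)|\leq2W(t)+M^{1/4}\|v_x(t)\|_{L^2}^{1/2}.
\]
Taking $L^4(0,T)$ norms and using \eqref{vx} and $M<2$, we obtain
\[
S\leq2\|W\|_{L^4}+\bigl(\tfrac M2\bigr)^{1/4}\bigl(S+\|W\|_{L^4}\bigr)\leq3\|W\|_{L^4}+\bigl(\tfrac M2\bigr)^{1/4}S .
\]
Thus $S\lesssim M^{1/2}/(2-M)$, uniformly in $T$. The theorem follows from the local theory and time reversal.
\end{proof}

\end{document}
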